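\documentclass[11pt,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\vf}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Lifting of Circle-Valued Maps in Besov Spaces $B^{s}_{p,q}(\Omega)$
and the Sharp Logarithmic Loss for $s=1$
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 42B35, 58D15.
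\endgraf {\it Key words and phrases.} lifting, circle-valued map, Besov space,
logarithmic smoothness, paraproduct.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\rn$ be a smooth, bounded, simply connected domain. In this article, we
determine all $s\in[0,\infty)$, $p\in[1,\infty)$, and $q\in[1,\infty]$ for which every
circle-valued map $u\in B^s_{p,q}(\Omega)$ can be written as $u=e^{i\vf}$ with a real-valued
$\vf\in B^s_{p,q}(\Omega)$. This settles the five ranges of parameters left open by Mironescu,
Russ, and Sire. When $s=1$ and $2\le p<n$, the answer is positive exactly for $q=p$. More
precisely, if $(p,q)\neq(2,\infty)$, then a phase can always be found in the space
$B^{1,b}_{p,q}(\Omega)$ with logarithmic smoothness $b$ if and only if $b\le-|1/p-1/q|$.
In the other four ranges, the answer is positive when $s>1$, $sp=2$, and $q<\infty$, when
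$sp=n\ge3$ and $q=\infty$, and when $s=0$; it is negative when $sp=1$ and $q=\infty$.
The proofs combine a nonlinear paraproduct decomposition with explicit maps that carry one
building block on each of many dyadic scales.
\end{abstract}

\section{Introduction}\label{s1}

Recovering the phase of a map $u:\Omega\to\sph$ without losing regularity is one of the basic
problems in the theory of manifold-valued function spaces, with applications to the
Ginzburg--Landau equation and to approximation by smooth maps. The case of $W^{1,p}$ goes back
to Bethuel and Zheng \cite{BZ88}. Bourgain, Brezis, and Mironescu \cite{BBM00} solved the
problem for all Sobolev spaces $W^{s,p}$: for $n\ge2$, a phase in $W^{s,p}$ always exists
except when $1\le sp<2$, or when $s<1$ and $1\le sp<n$. The monograph \cite{BM21} gives a full
account of this theory.

Several variants have been studied since, for instance for functions of bounded variation
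\cite{DI03} and for general Riemannian coverings \cite{BC07,MVS21}. The problem for Besov
spaces $B^s_{p,q}(\Omega)$ was taken up by Mironescu, Russ, and Sire \cite{MRS20}, who found
that the third index $q$ matters in limiting situations. Their results, recalled in
Proposition \ref{known} below, leave the following five ranges open:
\begin{enumerate}
\item[(O1)] $s=1$ and $2\le p<n$, apart from $(p,q)=(2,2)$ and $(p,q)=(2,\infty)$;
\item[(O2)] $s>1$, $sp=2$, $p<q<\infty$, and $n\ge3$;
\item[(O3)] $0<s\le1$, $sp=n\ge3$, and $q=\infty$;
\item[(O4)] $sp=1$ and $q=\infty$;
\item[(O5)] $s=0$, whenever $L^\infty(\Omega)\not\subset B^0_{p,q}(\Omega)$.
\end{enumerate}
We know of no later work which decides any of them.

In this article, we decide all five. The answers are as follows:
\begin{itemize}
\item in (O1), a phase in the same space always exists if and only if $q=p$, and for $q\ne p$
the exact loss is $|1/p-1/q|$ powers of a logarithm;
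\item in (O2) and (O3), a phase in the same space always exists;
\item in (O4), it need not exist, in any dimension;
\item in (O5), it always exists, and no regularity of $u$ beyond measurability is needed.
\end{itemize}
Together with \cite{MRS20}, this gives the complete characterization in Theorem \ref{main}.

Our approach comes from the work of Li, Sickel, Yang, and Yuan \cite{LSYY} on pointwise
multipliers of Besov spaces with only logarithmic smoothness. They show that, at smoothness
zero, multiplication by $e^{i2^mx_1}$ costs a power of $m$, because it can merge about $m$
dyadic blocks into a single one. Their upper bounds estimate a whole range of blocks of a
paraproduct at once in $L^p$, and their lower bounds come from test functions with one
building block on each scale. For $s=1$, the identity $\nabla\vf=-i\overline u\,\nabla u$
turns the lifting problem into a multiplication problem at smoothness zero, and we use both
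halves of this idea. Here the exponential map plays the role of the modulation: it transposes
a matrix indexed by the width and by the slope of the bumps of $\vf$; see
Lemma \ref{matrix}. Superpositions of one block per scale also settle (O4) and (O5).

A second ingredient is borrowed as well. Splitting the phase into a part as regular as $u$
and a part whose gradient lives where the regularizations of $u$ have small modulus is the
factorization method of Bourgain and Brezis \cite{BB03}, Nguyen \cite{Ng08}, and Mironescu
\cite{Mi10}; see also \cite{BM21}. We use a discrete version of it. It requires no
restrictions to lines or planes, which behave badly in $B^s_{p,q}$ when $q>p$ (see
\cite{MRS20}).

Section \ref{s2} contains notation, some standard facts on Besov spaces, and the known results.
The new results are stated in Section \ref{s3} and proved in Section \ref{s4}, where
Subsection \ref{s41} constructs liftings and Subsection \ref{s42} constructs maps without
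liftings.

\section{Preliminaries}\label{s2}

We fix the notation in Subsection \ref{s21}, collect the tools from the linear theory in
Subsection \ref{s22}, and formulate the problem in Subsection \ref{s23}.

\subsection{Notation}\label{s21}

Throughout, $\Omega\subset\rn$, $n\ge1$, is a bounded, simply connected domain with smooth
boundary, $p\in[1,\infty)$, and $q\in[1,\infty]$. We write $\nn:=\{1,2,\ldots\}$,
$\zz_+:=\nn\cup\{0\}$, and $\|\cdot\|_r:=\|\cdot\|_{L^r(\rn)}$. For $z,w\in\cc$, let
$z\wedge w:=\operatorname{Im}(\overline zw)$. Differences are denoted by
$\Delta_hf:=f(\cdot+h)-f$ and $\Delta_h^2f:=\Delta_h\Delta_hf$, the array of all derivatives
of order $M$ by $\nabla^Mf$, and the first coordinate vector by $e_1$. A dyadic cube of
generation $m$ is a set $Q=x_Q+2^{-m}[0,1)^n$ with $x_Q\in2^{-m}\zz^n$. The constants
implicit in $\ls$ and $\sim$ never depend on summation indices. They may depend on $\Omega$,
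on the parameters of the spaces, and, in Subsection \ref{s41}, on the given map $u$.

\subsection{Besov Spaces with Logarithmic Smoothness}\label{s22}

Choose a radial real-valued $\Theta\in C_c^\infty(\rn)$ which equals $1$ for $|\xi|\le1$ and
vanishes for $|\xi|\ge3/2$. For $k\in\zz_+$, let $S^k$ be the Fourier multiplier with symbol
$\Theta(2^{-k}\xi)$, and let $S_k:=S^k-S^{k-1}$, where $S^{-1}:=0$. For $M\in\zz_+$ and
$1\le r\le t\le\infty$, we have the Bernstein inequalities
\begin{gather}
\|\nabla^MS_kf\|_r\ls2^{kM}\|S_kf\|_r,\qquad \|\nabla^MS^kf\|_r\ls2^{kM}\|f\|_r,\label{b1}\\
\|S_kf\|_t\ls2^{kn(1/r-1/t)}\|f\|_r,\label{b2}\\
\|S_kf\|_r\ls2^{-kM}\|\nabla^Mf\|_r\quad\text{if }k\ge1.\label{b3}
\end{gather}
Interpolation between $L^2$ and $L^\infty$ gives
\begin{equation}\label{lp}
\Big(\sum_{k\in\zz_+}\|S_kf\|_p^p\Big)^{1/p}\ls\|f\|_p\quad\text{if }p\ge2.
\end{equation}

\begin{definition}
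Let $s,b\in\rr$. The space $B^{s,b}_{p,q}(\rn)$ consists of the tempered distributions $f$ with
$$
\|f\|_{B^{s,b}_{p,q}(\rn)}:=\big\|\{2^{ks}(1+k)^b\|S_kf\|_p\}_{k\in\zz_+}\big\|_{\ell^q}<\infty .
$$
The space $B^{s,b}_{p,q}(\Omega)$ consists of their restrictions to $\Omega$ and carries the
quotient norm. The index $b$ is dropped when it is zero.
\end{definition}

The next three lemmas are standard; we include the short arguments.

\begin{lemma}\label{series}
Let $M\in\nn$, $0<s<M$, and $b\in\rr$.
\begin{enumerate}
\item[\rm(i)] If $\|f_j\|_p+2^{-jM}\|\nabla^Mf_j\|_p\le2^{-js}\gamma_j$ for $j\in\zz_+$ and
$\gamma\in\ell^q$, then $\sum_jf_j$ converges in $L^p(\rn)$ and
$\|\sum_jf_j\|_{B^s_{p,q}(\rn)}\ls\|\gamma\|_{\ell^q}$.
\item[\rm(ii)] For any $f\in B^{s,b}_{p,q}(\rn)$,
$$
\Big\|\Big\{2^{ms}(1+m)^b\sup_{|h|\le2^{-m}}\|\Delta_h^Mf\|_p\Big\}_{m\in\zz_+}\Big\|_{\ell^q}
\ls\|f\|_{B^{s,b}_{p,q}(\rn)} .
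$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{b2} and \eqref{b3}, $\|S_kf_j\|_p\ls2^{-js}\gamma_j\min\{1,2^{(j-k)M}\}$. By
\eqref{b1}, $\|\Delta_h^MS_kf\|_p\ls\min\{1,2^{(k-m)M}\}\|S_kf\|_p$ when $|h|\le2^{-m}$. Since
$0<s<M$, both claims follow from Young's inequality for sequences.
\end{proof}

\begin{lemma}\label{ext}
If $s>0$, then any $u\in B^s_{p,q}(\Omega)\cap L^\infty(\Omega)$ has an extension
$v\in B^s_{p,q}(\rn)\cap L^\infty(\rn)$.
\end{lemma}

\begin{proof}
Stein's extension operator $\mathcal E$ is bounded from $W^{M,r}(\Omega)$ to $W^{M,r}(\rn)$ for
all $M\in\zz_+$ and $r\in[1,\infty]$; see \cite[Chapter VI, Theorem 5]{St70}. By real
interpolation, $f\mapsto\mathcal E(f|_\Omega)$ is bounded on $B^s_{p,q}(\rn)$. Take
$v:=\mathcal Eu$.
\end{proof}

\begin{lemma}\label{poincare}
Let $s,b\in\rr$ and $\vf\in W^{1,1}(\Omega)$. If $\nabla\vf=G$ in $\Omega$ for a locally
integrable vector field $G\in B^{s-1,b}_{p,q}(\rn)$, then $\vf\in B^{s,b}_{p,q}(\Omega)$.
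\end{lemma}

\begin{proof}
Let $D$ be a bounded domain which is starlike with respect to a ball, let $\kappa$ be a smooth
function with compact support in that ball and integral $1$, and define
$$
RG(x):=\int_{\rn}\kappa(y)\int_0^1(x-y)\cdot G(y+t(x-y))\,dt\,dy .
$$
Then $(RG)|_D$ depends only on $G|_D$, and $R\nabla f=f-\int\kappa f$ in $D$ for
$f\in W^{1,1}(D)$. Costabel and McIntosh \cite[Section 3]{CM10} proved that $R$ is a
pseudodifferential operator of order $-1$ and type $(1,0)$. Hence, for $\zeta\in C_c^\infty(\rn)$,
the operator $T:=\zeta R$ maps $B^{\sigma-1}_{p,1}(\rn)$ boundedly into $B^\sigma_{p,1}(\rn)$
for every $\sigma\in\rr$; see \cite[Section 6.2]{Tr92}. Taking $\sigma=s\pm1$, we get
$$
2^{ks}\|S_kTS_jG\|_p\ls2^{-|j-k|}\,2^{j(s-1)}\|S_jG\|_p ,
$$
so $T$ maps $B^{s-1,b}_{p,q}(\rn)$ into $B^{s,b}_{p,q}(\rn)$.

Now cover $\overline\Omega$ by finitely many open sets $U_l$ such that each $U_l\cap\Omega$ is
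starlike with respect to a ball, and choose $\zeta_l\in C_c^\infty(U_l)$ with $\sum_l\zeta_l=1$
on $\overline\Omega$. With the corresponding operators $R_l$ and suitable constants $C_l$, we
have $\vf=\sum_l\zeta_l(R_lG+C_l)$ in $\Omega$.
\end{proof}

\subsection{The Lifting Property}\label{s23}

\begin{definition}
Let $s\ge0$. We denote by $B^s_{p,q}(\Omega;\sph)$ the set of all measurable maps
$u:\Omega\to\sph$ which belong to $B^s_{p,q}(\Omega)$. A \emph{lifting} of $u$ is a real-valued
$\vf\in L^1(\Omega)$ with $u=e^{i\vf}$ almost everywhere. The space $B^s_{p,q}(\Omega)$ has the
\emph{lifting property} if every $u\in B^s_{p,q}(\Omega;\sph)$ has a lifting in
$B^s_{p,q}(\Omega)$.
\end{definition}

The following proposition collects the main results of \cite{MRS20}. Among our proofs, only
that of Theorem \ref{main} uses it.

\begin{proposition}[Mironescu, Russ, and Sire]\label{known}
Let $s>0$. The space $B^s_{p,q}(\Omega)$ has the lifting property if
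\begin{enumerate}
\item[\rm(i)] $sp<1$ or $sp>n$;
\item[\rm(ii)] $sp=n$ and $q<\infty$;
\item[\rm(iii)] $s>1$ and either $sp>2$, or $sp=2$ and $q\le p$.
\end{enumerate}
For $n\ge2$, it does not have the lifting property if
\begin{enumerate}
\item[\rm(iv)] $1\le sp<2$ and $q<\infty$;
\item[\rm(v)] $1<sp\le2$ and $q=\infty$;
\item[\rm(vi)] $s<1$ and $1<sp<n$.
\end{enumerate}
\end{proposition}

\section{Lifting Property of $B^s_{p,q}(\Omega)$}\label{s3}

We treat the smoothness $s=1$ in Subsection \ref{s31}, the critical values of $sp$ in
Subsection \ref{s32}, and the smoothness $s=0$ in Subsection \ref{s33}. Subsection \ref{s34}
gives the resulting characterization. The proofs are postponed to Section \ref{s4}.

\subsection{Lifting in $B^1_{p,q}(\Omega)$}\label{s31}

In the range (O1) we can say exactly how much regularity the phase loses.

\begin{theorem}\label{s=1}
Let $2\le p<n$, $(p,q)\ne(2,\infty)$, and $b\in\rr$. Every $u\in B^1_{p,q}(\Omega;\sph)$ has a
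lifting in $B^{1,b}_{p,q}(\Omega)$ if and only if
$$
b\le-\Big|\frac1p-\frac1q\Big| .
$$
The necessity of this condition holds for all $p\in(1,n)$ and $q\in[1,\infty]$.
\end{theorem}

The choice $b=0$ gives the answer in (O1).

\begin{corollary}\label{cor1}
Let $2\le p<n$. Then $B^1_{p,q}(\Omega)$ has the lifting property if and only if $q=p$.
\end{corollary}

\begin{remark}
Let $2<sp<n$. By Proposition \ref{known}, the lifting property fails for every $q$ when $s<1$
and holds for every $q$ when $s>1$. Thus the transition at $s=1$ singles out one value of $q$.
For $p>2$, the space $B^1_{p,p}(\Omega)$ is strictly larger than $W^{1,p}(\Omega)$, so the
positive part of Corollary \ref{cor1} is not contained in \cite{BZ88}.
\end{remark}

\subsection{Lifting on the Lines $sp=2$, $sp=n$, and $sp=1$}\label{s32}

The next three theorems settle (O2), (O3), and (O4), respectively.

\begin{theorem}\label{sp=2}
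If $s>1$, $sp=2$, and $q<\infty$, then $B^s_{p,q}(\Omega)$ has the lifting property.
\end{theorem}

\begin{theorem}\label{sp=n}
If $n\ge3$, $0<s\le1$, and $sp=n$, then $B^s_{p,\infty}(\Omega)$ has the lifting property.
\end{theorem}

\begin{theorem}\label{sp=1}
For any $n\ge1$ and $p\in[1,\infty)$, the space $B^{1/p}_{p,\infty}(\Omega)$ does not have the
lifting property.
\end{theorem}

\begin{remark}
The restrictions $q<\infty$ in Theorem \ref{sp=2} and $n\ge3$ in Theorem \ref{sp=n} cannot be
removed, by Proposition \ref{known}(v). Theorem \ref{sp=1} contrasts with the fact that
circle-valued maps of bounded variation, all of which belong to $B^{1/p}_{p,\infty}(\Omega)$,
have liftings of bounded variation; see \cite{DI03}.
\end{remark}

\subsection{Lifting in $B^0_{p,q}(\Omega)$}\label{s33}

At smoothness zero, the freedom to add integer multiples of $2\pi$ removes every obstruction.

\begin{theorem}\label{s=0}
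Every measurable map $u:\Omega\to\sph$ has a lifting which belongs to
$L^p(\Omega)\cap B^0_{p,1}(\Omega)$ for all $p\in[1,\infty)$. In particular,
$B^0_{p,q}(\Omega)$ has the lifting property for all $p\in[1,\infty)$ and $q\in[1,\infty]$.
\end{theorem}

\subsection{The Characterization}\label{s34}

\begin{theorem}\label{main}
Let $s\in[0,\infty)$, $p\in[1,\infty)$, and $q\in[1,\infty]$. Then $B^s_{p,q}(\Omega)$ has the
lifting property if and only if one of the following conditions holds:
\begin{enumerate}
\item[\rm(a)] $sp<1$ or $sp>n$;
\item[\rm(b)] $sp=n$ and either $q<\infty$ or $n\ge3$;
\item[\rm(c)] $s>1$, $2\le sp<n$, and $(sp,q)\ne(2,\infty)$;
\item[\rm(d)] $s=1$ and $2\le p=q<n$.
\end{enumerate}
\end{theorem}

\section{Proofs of the Results in Section \ref{s3}}\label{s4}

Subsection \ref{s41} proves the positive results and Subsection \ref{s42} the negative ones.
They are put together in Subsection \ref{s43}.

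\subsection{Sufficient Conditions for the Lifting Property}\label{s41}

\subsubsection{A Decomposition of the Phase}

Let $s>0$ and $u\in B^s_{p,q}(\Omega;\sph)$, and let $v$ be the extension from Lemma \ref{ext}.
For $j\in\zz_+$ and $t\in[0,1]$, define
$$
d_j:=S_jv,\qquad v_j:=S^{j-1}v,\qquad v_{j,t}:=v_j+td_j ,
$$
so that $v_0=0$ and $v_{j,1}=v_{j+1}$. With $\delta:=\min\{s,1\}/2$, let
\begin{equation}\label{env}
c_j:=\sum_{l\in\zz_+}2^{-\delta|l-j|}\,2^{ls}\|d_l\|_p .
\end{equation}
Then $\{c_j\}_j\in\ell^q$ and $\sum_{l\ge j}\|d_l\|_p\le2^{-js}c_j$.

Fix a real-valued $\rho\in C^\infty(\rr)$ with $\rho(r)=1/r$ for $r\ge1/4$, and put
$$
\Gamma(z):=\rho(|z|^2)\,z,\qquad \eta(z):=2\rho(|z|^2)+2|z|^2\rho'(|z|^2),\qquad z\in\cc .
$$
The form $\Gamma(z)\wedge dz$ equals $d\arg z$ for $|z|\ge1/2$. Its exterior derivative is
$\eta$ times the area form, and $\eta(z)=0$ for $|z|\ge1/2$. Consequently, for a smooth
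complex-valued function $w$ and any two of its real variables $\alpha$ and $\beta$,
\begin{equation}\label{pull}
\partial_\alpha\big[\Gamma(w)\wedge\partial_\beta w\big]
-\partial_\beta\big[\Gamma(w)\wedge\partial_\alpha w\big]
=\eta(w)\,\partial_\alpha w\wedge\partial_\beta w .
\end{equation}
On $\rn$, define the real-valued functions $a_j$ and the real vector fields $F_j$ and $G_j$ by
$$
a_j:=\int_0^1\Gamma(v_{j,t})\wedge d_j\,dt,\qquad
F_j:=\int_0^1\eta(v_{j,t})\,d_j\wedge\nabla v_{j,t}\,dt,\qquad
G_j:=\Gamma(v_j)\wedge\nabla v_j .
$$
Finally, let
$$
A_j:=\big\{x\in\Omega:\ |v_{j,t}(x)|\le1/2\ \text{for some}\ t\in[0,1]\big\}.
$$
If $\rho$ were identically $1$, then $\sum_ja_j$ would be the paraproduct
$\sum_jS^{j-1}v\wedge S_jv$, and $F_j$ would be a product of $S_jv$ with the low frequencies
of $\nabla v$. Products of the latter kind are the source of the logarithmic losses in
\cite[Subsection 4.1]{LSYY}.

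\begin{lemma}\label{basic}
For any $J,j,M\in\zz_+$,
\begin{gather}
G_J=\nabla\sum_{j<J}a_j+\sum_{j<J}F_j,\label{id}\\
\|\nabla^Ma_j\|_p\ls2^{j(M-s)}c_j,\qquad \|\nabla^MF_j\|_p\ls2^{j(M+1-s)}c_j,\label{der}\\
\|F_j\|_\infty\ls2^j,\qquad F_j=0\ \text{in}\ \Omega\setminus A_j,\qquad
|A_j|\ls2^{-jsp}c_j^p .\label{bad}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{pull} to $w(t,x):=v_{j,t}(x)$, with $\alpha=t$ and $\beta$ a coordinate of $x$, and
integrate over $t\in[0,1]$. This gives $G_{j+1}-G_j-\nabla a_j=F_j$. Since $G_0=0$, we obtain
\eqref{id}.

As $v$ is bounded, \eqref{b1} gives $\|\nabla^Mv_{j,t}\|_\infty\ls2^{jM}$ and
$\|d_j\|_\infty\ls1$. By the chain rule, the derivatives of order $M$ of $\Gamma(v_{j,t})$ and
of $\eta(v_{j,t})$ are also $O(2^{jM})$. In the Leibniz expansions of $\nabla^Ma_j$ and
$\nabla^MF_j$, we estimate the factor containing $d_j$ in $L^p(\rn)$, using \eqref{b1}, and all
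other factors in $L^\infty(\rn)$. This proves \eqref{der}.

The first claim in \eqref{bad} follows from the same uniform bounds, and the second from the
support of $\eta$. Since $|v|=1$ in $\Omega$, we have $|v-v_j|+|d_j|\ge1/2$ on $A_j$. Moreover,
$\|v-v_j\|_p+\|d_j\|_p\le2\cdot2^{-js}c_j$. Chebyshev's inequality now gives the third claim.
\end{proof}

\begin{proposition}\label{split}
Assume that $sp>2$, or that $sp=2$ and $q<\infty$. Then $\sum_jF_j$ converges in $L^1(\Omega)$
and $u=e^{i(\vf_1+\vf_2)}$ with real-valued functions $\vf_1\in B^s_{p,q}(\Omega)$ and
$\vf_2\in W^{1,1}(\Omega)$ such that
$$
\nabla\vf_2=\sum_{j\in\zz_+}F_j\quad\text{in }\Omega .
$$
\end{proposition}

\begin{proof}
Let $a^J:=\sum_{j<J}a_j$ and $F^J:=\sum_{j<J}F_j$. By \eqref{der} and Lemma \ref{series}(i),
$a^J$ converges in $L^p(\rn)$ to some $\vf_1\in B^s_{p,q}(\rn)$. The assumption and \eqref{bad}
imply that
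\begin{equation}\label{small}
\lim_{j\to\infty}4^j|A_j|=0 .
\end{equation}
In particular, $\|F_j\|_{L^1(\Omega)}\ls2^j|A_j|\ls2^{-j}$, so $F^J$ converges in $L^1(\Omega)$
to some $F$.

\textbf{Step 1.} We show that $F$ is a gradient. By \eqref{id}, the fields $F^J$ and $G_J$ have
the same curl. By \eqref{pull}, its components are
$\eta(v_J)\,\partial_kv_J\wedge\partial_lv_J$. They are $O(4^J)$ and vanish in
$\Omega\setminus A_J$, so they tend to zero in $L^1(\Omega)$ by \eqref{small}. Thus $F$ is curl
free in $\Omega$. Since $\Omega$ is smooth, bounded, and simply connected, $F=\nabla\vf_2$ for
some real-valued $\vf_2\in W^{1,1}(\Omega)$.

\textbf{Step 2.} We show that $ue^{-i(\vf_1+\vf_2)}$ is constant. Choose a smooth
$\Phi:\cc\to\cc$ with $\Phi(z)=z/|z|$ for $|z|\ge1/2$, and put $w_J:=\Phi(v_J)e^{-ia^J}$.
By \eqref{id},
$$
\nabla w_J=e^{-ia^J}\big[\nabla(\Phi(v_J))-i\Phi(v_J)G_J\big]+iF^Jw_J .
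$$
The bracket is $O(2^J)$. It vanishes wherever $|v_J|>1/2$, because there $G_J$ is the gradient
of any local argument of $v_J$. Hence its norm in $L^1(\Omega)$ is $O(2^J|A_J|)$, which tends to
zero. The functions $w_J$ are uniformly bounded and converge in $L^p(\Omega)$ to
$w:=ue^{-i\vf_1}$. Letting $J\to\infty$, we find that $w\in W^{1,1}(\Omega)$ and
$\nabla w=iw\nabla\vf_2$. The product rule for bounded $W^{1,1}$ functions then gives
$\nabla(we^{-i\vf_2})=0$. So $we^{-i\vf_2}$ is a constant of modulus one, which we absorb into
$\vf_2$.
\end{proof}

For $s=1$, the bounds \eqref{der} give no decay in $j$, and we use instead that $F_j$ is
quadratic in $v$. Part (iii) of the next lemma estimates a whole range of blocks at once.

\begin{lemma}\label{quad}
Let $s=1$, $p\ge2$, and $r:=2p/3$.
\begin{enumerate}
\item[\rm(i)] $\|F_j\|_r\ls2^{-j/2}c_j^{3/2}$. In particular, $\sum_jF_j$ converges in $L^r(\rn)$.
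\item[\rm(ii)] $\|S_kF_j\|_p\ls2^{kn/(2p)-j/2}$ for all $k,j\in\zz_+$, and
$\|S_kF_j\|_p\ls2^{j-k}$ if $k\ge1$.
\item[\rm(iii)] For any finite set $I\subset\zz_+$, with a constant independent of $I$,
$$
\Big\|\sum_{j\in I}F_j\Big\|_p\ls\Big(\sum_{j\in I}c_j^p\Big)^{1/p}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\delta=1/2$. For $l\le j$, by \eqref{env},
$$
\|d_l\|_{2p}\le\|d_l\|_\infty^{1/2}\|d_l\|_p^{1/2}\ls2^{-l/2}\,2^{(j-l)/4}c_j^{1/2}.
$$
Therefore $\|\nabla v_{j,t}\|_{2p}\ls\sum_{l\le j}2^l\|d_l\|_{2p}\ls2^{j/2}c_j^{1/2}$. Since
$1/r=1/p+1/(2p)$ and $\|d_j\|_p\le2^{-j}c_j$, H\"older's inequality gives (i).

The sequence $\{c_j\}_j$ is bounded. So the first estimate in (ii) follows from (i) and
\eqref{b2}, and the second from \eqref{b3} and \eqref{der} with $M=1$.

To prove (iii), let $H:=\sum_{j\in I}|F_j|$. By \eqref{bad}, there is a positive constant $C_0$
such that $\sum_{0\le j\le m}|F_j|\le C_02^m$ for all $m\in\zz$. Hence, at any point where
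$H>C_02^{m+1}$, we have $\sum_{j\in I,\,j>m}|F_j|>C_02^m$. Using Chebyshev's inequality in
$L^r(\rn)$, part (i), and $p-r=r/2$, we obtain
$$
\|H\|_p^p\ls\sum_{m\in\zz}2^{mp}\,\big|\{H>C_02^{m+1}\}\big|
\ls\sum_{m\in\zz}\Big(\sum_{j\in I,\,j>m}2^{(m-j)/2}c_j^{3/2}\Big)^r
\ls\sum_{j\in I}c_j^{3r/2}.
$$
The last step is Young's inequality, which applies since $r\ge1$. It remains to note that
$3r/2=p$.
\end{proof}

\subsubsection{Proofs of Theorems \ref{sp=2} and \ref{sp=n} and of the Sufficiency in Theorem \ref{s=1}}

Proposition \ref{split} applies in all three situations, and only the regularity of $\vf_2$
has to be established. By Lemma \ref{poincare}, it is enough to find a locally integrable
extension of $\nabla\vf_2$ to $\rn$ with one derivative less.

\begin{proof}[Proof of Theorem \ref{sp=2}]
Since $s-1>0$, it follows from \eqref{der} and Lemma \ref{series}(i) that $\sum_jF_j$ converges
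in $L^p(\rn)$ and belongs to $B^{s-1}_{p,q}(\rn)$. Thus $\vf_2\in B^s_{p,q}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sp=n}]
\emph{Case 1:} $s<1$. Let $F:=\sum_jF_j\one_\Omega\in L^1(\rn)$. By \eqref{bad},
$|A_j|\ls2^{-jn}$, and hence
$$
\|F_j\one_\Omega\|_p\ls2^{j(1-s)},\qquad\|F_j\one_\Omega\|_1\ls2^{j(1-n)} .
$$
We use the first bound for $j\le k$, and the second, together with \eqref{b2}, for $j>k$. This gives
$$
\|S_kF\|_p\ls\sum_{j\le k}2^{j(1-s)}+2^{k(n-s)}\sum_{j>k}2^{j(1-n)}\ls2^{k(1-s)} .
$$
So $F\in B^{s-1}_{p,\infty}(\rn)$ and $\vf_2\in B^s_{p,\infty}(\Omega)$.

\emph{Case 2:} $s=1$ and $p=n$. Let $F:=\sum_jF_j\in L^{2n/3}(\rn)$. By Lemma \ref{quad}(ii),
$$
\|S_kF\|_n\ls\sum_{0\le j<k}2^{j-k}+\sum_{j\ge k}2^{(k-j)/2}\ls1 .
$$
So $F\in B^0_{n,\infty}(\rn)$ and $\vf_2\in B^1_{n,\infty}(\Omega)$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{s=1}]
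Let $\beta:=|1/p-1/q|$ and $F:=\sum_jF_j\in L^{2p/3}(\rn)$. The spaces $B^{1,b}_{p,q}(\Omega)$
increase as $b$ decreases, so it suffices to show that $F\in B^{0,-\beta}_{p,q}(\rn)$. By
\eqref{b2}, $\|S_0F\|_p<\infty$. For $l\in\zz_+$, define
$$
K_l:=[2^l,2^{l+1})\cap\zz,\qquad I_l:=[2^{l-1},n2^{l+2}]\cap\zz,\qquad H_l:=\sum_{j\in I_l}F_j .
$$
Both $K_l$ and $I_l$ have $O(2^l)$ elements. For $k\in K_l$, Lemma \ref{quad}(ii) gives
\begin{equation}\label{err}
\|S_k(F-H_l)\|_p\ls\sum_{j<2^{l-1}}2^{j-k}+2^{kn/(2p)}\sum_{j>n2^{l+2}}2^{-j/2}\ls2^{-2^{l-1}} .
\end{equation}
Write $x_+:=\max\{x,0\}$. Applying in turn H\"older's inequality on $K_l$, \eqref{lp},
Lemma \ref{quad}(iii), and H\"older's inequality on $I_l$, we obtain
\begin{align*}
\big\|\{\|S_kH_l\|_p\}_{k\in K_l}\big\|_{\ell^q}
&\ls2^{l(1/q-1/p)_+}\|H_l\|_p\\
&\ls2^{l(1/q-1/p)_+}\big\|\{c_j\}_{j\in I_l}\big\|_{\ell^p}
\ls2^{l\beta}\big\|\{c_j\}_{j\in I_l}\big\|_{\ell^q}.
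\end{align*}
Together with \eqref{err}, this yields
$$
\big\|\{(1+k)^{-\beta}\|S_kF\|_p\}_{k\in K_l}\big\|_{\ell^q}
\ls\big\|\{c_j\}_{j\in I_l}\big\|_{\ell^q}+2^l\,2^{-2^{l-1}} .
$$
The sets $I_l$ have bounded overlap, so the right-hand side belongs to $\ell^q$ as a sequence
in $l$. Hence $F\in B^{0,-\beta}_{p,q}(\rn)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{s=0}}

We expand an arbitrary phase into step functions and then, by adding integers, move each of
them to a scale of its own.

\begin{proof}[Proof of Theorem \ref{s=0}]
Write $u=e^{2\pi if}$ with a measurable $f:\Omega\to[0,1)$, and extend $f$ by zero. Let $E_N$
denote averaging over the dyadic cubes of generation $N$. Choose integers $1\le N_0<N_1<\cdots$
with $\|f-E_{N_m}f\|_1\le2^{-m}$, and put $f_0:=E_{N_0}f$ and $f_m:=E_{N_m}f-E_{N_{m-1}}f$ for
$m\ge1$. Then $f=\sum_mf_m$ in $L^1(\rn)$, $|f_m|\le1$, $\|f_m\|_1\ls2^{-m}$, and all the $f_m$
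vanish outside one bounded set.

Fix $m$ and write $f_m=\sum_Q\alpha_Q\one_Q$, where $Q$ runs through $O(2^{nN_m})$ dyadic cubes
of generation $N_m$ and $0<|\alpha_Q|\le1$. Let $Q'\subset Q$ be the concentric cube with
$|Q'|=|\alpha_Q||Q|$, and define
$$
g_m:=\sum_Q\big(\alpha_Q\one_Q-\operatorname{sgn}(\alpha_Q)\one_{Q'}\big).
$$
Then $f_m-g_m$ is integer-valued, $|g_m|\le1$, and $\|g_m\|_1\ls2^{-m}$. Moreover, $g_m$ has
mean zero on each $Q$, and its total variation is $O(2^{nN_m}2^{-(n-1)N_m})=O(2^{N_m})$.

The kernel of $S_k$ has a gradient with $L^1$ norm $O(2^k)$, so the vanishing means give
$\|S_kg_m\|_1\ls2^{k-N_m}$ for $k\le N_m$. The bound on the total variation and \eqref{b3} give
$\|S_kg_m\|_1\ls2^{N_m-k}$ for $k>N_m$. Also, $\|S_kg_m\|_1\ls2^{-m}$ and
$\|S_kg_m\|_\infty\ls1$ for all $k$. Hence, for every $p\in[1,\infty)$,
$$
\|g_m\|_p\ls2^{-m/p},\qquad\|S_kg_m\|_p\ls2^{-(m+|k-N_m|)/(2p)} .
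$$
Summing over $k$ and $m$, we see that $g:=\sum_mg_m$ belongs to $L^p(\rn)\cap B^0_{p,1}(\rn)$.
The function $f-g$ is a limit in $L^1(\rn)$ of integer-valued functions, so it is
integer-valued. Thus $2\pi g|_\Omega$ is the required lifting.
\end{proof}

\subsection{Necessary Conditions for the Lifting Property}\label{s42}

\subsubsection{Proof of the Necessity in Theorem \ref{s=1}}

Fix a real-valued $\chi\in C_c^\infty((0,1)^n)$ with $\chi(x)=x_1^2$ on $[1/4,3/4]^n$. For a
dyadic cube $Q$ of generation $m\ge0$ and an integer $j\ge m$, let
$$
\phi_{Q,j}(x):=2^{j-m}\chi\big(2^m(x-x_Q)\big).
$$
This is a bump of width $2^{-m}$ and slope about $2^j$. Its own frequency is $2^m$, whereas
$e^{i\phi_{Q,j}}$ oscillates at frequency $2^j$. The next lemma makes this precise: the norm of
the map and the norm of its phase are mixed norms of one matrix, taken in opposite orders.

\begin{lemma}\label{matrix}
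Let $p\in(1,\infty)$ and $b\in\rr$. For integers $j\ge m\ge0$, let $\mathcal F_{m,j}$ be a
finite, possibly empty, family of dyadic cubes of generation $m$. Assume that all these cubes
are pairwise disjoint and contained in $\Omega$. Define $u:=e^{i\phi_{Q,j}}$ on each
$Q\in\mathcal F_{m,j}$, and $u:=1$ elsewhere in $\rn$. Let
$$
\lambda_{m,j}:=2^j\big(2^{-mn}\,\#\mathcal F_{m,j}\big)^{1/p}.
$$
\begin{enumerate}
\item[\rm(i)] We have
$\displaystyle\|u-1\|_{B^1_{p,q}(\rn)}\ls
\Big\|\Big\{\Big(\sum_m\lambda_{m,j}^p\Big)^{1/p}\Big\}_j\Big\|_{\ell^q}$.
\item[\rm(ii)] If $\psi\in B^{1,b}_{p,q}(\Omega)$ is a lifting of $u|_\Omega$, then
$$
\Big\|\Big\{(1+m)^b\Big(\sum_j\lambda_{m,j}^p\Big)^{1/p}\Big\}_m\Big\|_{\ell^q}
\ls\|\psi\|_{B^{1,b}_{p,q}(\Omega)} .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u-1=\sum_jw_j$, where
$w_j:=\sum_{m\le j}\sum_{Q\in\mathcal F_{m,j}}(e^{i\phi_{Q,j}}-1)$. Since
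$|\nabla\phi_{Q,j}|\ls2^j$ and $|\nabla^2\phi_{Q,j}|\ls2^{j+m}\le4^j$, the function $w_j$
satisfies $|w_j|+4^{-j}|\nabla^2w_j|\ls1$. Its support has measure at most
$2^{-jp}\sum_m\lambda_{m,j}^p$. So (i) follows from Lemma \ref{series}(i) with $M=2$.

To prove (ii), let $\psi$ also denote any extension in $B^{1,b}_{p,q}(\rn)$, and let
$Q\in\mathcal F_{m,j}$. The function $k:=(\psi-\phi_{Q,j})/(2\pi)$ is integer-valued on $Q$.
We claim that it is constant there; the argument is that of \cite{BBM00}. Choose
$\sigma\in(1/p,1)$. As $\psi\in B^\sigma_{p,\infty}(\rn)$, Lemma \ref{series}(ii) with $M=1$
gives
$$
\int_{Q\cap(Q-h)}|\Delta_hk|\le\int_{Q\cap(Q-h)}|\Delta_hk|^p=O(|h|^{\sigma p})=o(|h|)
\quad\text{as }h\to0 .
$$
So the distributional gradient of $k$ vanishes in the interior of $Q$, which proves the claim.

Now let $h_m:=2^{-m-3}e_1$. For almost every $x\in x_Q+2^{-m}[1/4,1/2]^n$, the claim and the
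choice of $\chi$ give $\Delta_{h_m}^2\psi(x)=\Delta_{h_m}^2\phi_{Q,j}(x)=2^{j-m-5}$. Summing over
all the chosen cubes of generation $m$, we obtain
$$
2^{mp}\|\Delta^2_{h_m}\psi\|_p^p\ge2^{-5p}4^{-n}\sum_j\lambda_{m,j}^p .
$$
Lemma \ref{series}(ii) with $M=2$ now gives (ii).
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{s=1}]
Let $p\in(1,n)$, $\beta:=|1/p-1/q|$, and $b>-\beta$. Choose $\varepsilon\in(0,1)$ with
$(1+\varepsilon)p<n$. For integers $\nu\ge\nu_0$, where $\nu_0$ is large, put
$$
N_\nu:=2^\nu,\qquad L_\nu:=\lfloor\varepsilon N_\nu\rfloor,\qquad
\alpha_\nu:=\nu^{-2}L_\nu^{-1/\max\{p,q\}} .
$$
We fill a piece of a row of the matrix if $q\ge p$, and a piece of a column if $q<p$:
$$
\Lambda_\nu:=\begin{cases}
\{(N_\nu,\,N_\nu+l):\ 1\le l\le L_\nu\}&\text{if }q\ge p,\\
\{(N_\nu+l,\,N_\nu+L_\nu):\ 1\le l\le L_\nu\}&\text{if }q<p .
\end{cases}
$$
Each $(m,j)\in\Lambda_\nu$ satisfies $N_\nu\le m\le j\le(1+\varepsilon)N_\nu<N_{\nu+1}$. For such
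a pair, let $\mathcal F_{m,j}$ consist of $\lceil\alpha_\nu^p2^{mn-jp}\rceil$ cubes of
generation $m$. All other families are empty.

Since $mn-jp\ge[n-(1+\varepsilon)p]N_\nu$ and $\alpha_\nu$ is bounded below by a negative power
of $N_\nu$, we have $\alpha_\nu^p2^{mn-jp}\ge1$ when $\nu_0$ is large. Hence
$$
\alpha_\nu\le\lambda_{m,j}\le2\alpha_\nu\quad\text{for all }(m,j)\in\Lambda_\nu .
$$
The total volume of all the cubes is at most $2\sum_{\nu\ge\nu_0}L_\nu2^{-pN_\nu}$. For large
$\nu_0$, this is less than the volume of a fixed dyadic cube $Q_0\subset\Omega$. The cubes can
therefore be chosen pairwise disjoint in $Q_0$. Indeed, if they are placed in order of
decreasing size, then at each step the unused part of $Q_0$ is a nonempty union of dyadic cubes
of the current generation.

Let $u$ be the map from Lemma \ref{matrix}. The entries in $\Lambda_\nu$ contribute
$O(\alpha_\nu L_\nu^{1/q})$ to the mixed norm in Lemma \ref{matrix}(i) if $q\ge p$, and
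$O(\alpha_\nu L_\nu^{1/p})$ if $q<p$. In both cases this is $O(\nu^{-2})$, so
$u\in B^1_{p,q}(\Omega;\sph)$. Suppose that $u$ has a lifting $\psi\in B^{1,b}_{p,q}(\Omega)$.
Keeping only the entries in $\Lambda_\nu$ in Lemma \ref{matrix}(ii), we get
$$
\|\psi\|_{B^{1,b}_{p,q}(\Omega)}\gtrsim N_\nu^b\,\alpha_\nu L_\nu^{1/\min\{p,q\}}
\sim\nu^{-2}\,2^{\nu(b+\beta)}
$$
for every $\nu\ge\nu_0$. This is impossible, because $b+\beta>0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{sp=1}}

Here integer-valued functions in the space need not be constant, so liftings are far from
unique. We use a map which turns once around the circle on each dyadic scale, at well separated
places. A lifting can afford only finitely many jumps on a typical line, and these cannot undo
infinitely many turns.

\begin{proof}[Proof of Theorem \ref{sp=1}]
After a translation, we may assume that $[-2\tau,2\tau]^n\subset\Omega$ for some $\tau>0$.

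\textbf{Step 1.} Construction of the map. Fix a real-valued $\theta\in C^\infty(\rr)$ with
$\theta=0$ on $(-\infty,0]$ and $\theta=2\pi$ on $[1,\infty)$. The intervals
$I_j:=[1/j,\,1/j+2^{-j}]$, $j\ge5$, are pairwise disjoint. The function
$w_j(t):=e^{i\theta(2^j(t-1/j))}-1$ is smooth and supported in $I_j$, and
$|w_j|+4^{-j}|w_j''|\ls1$. Define
$$
u(x):=1+\sum_{j\ge5}w_j(x_1).
$$
Then $|u|=1$. Choose $\zeta\in C_c^\infty(\rn)$ with $\zeta=1$ on $\Omega$. Applying
Lemma \ref{series}(i) with $M=2$ to the functions $\zeta(x)w_j(x_1)$, we see that
$u\in B^{1/p}_{p,\infty}(\Omega;\sph)$. For $x_1>0$, we have $u(x)=e^{i\phi(x_1)}$, where
$$
\phi(t):=\sum_{j\ge5}\big[\theta\big(2^j(t-1/j)\big)-2\pi\big].
$$
This sum is locally finite on $(0,\infty)$, so $\phi$ is smooth there. It increases by $2\pi$
across each $I_j$ and is constant between consecutive intervals.

Suppose that $u$ has a lifting $\psi\in B^{1/p}_{p,\infty}(\Omega)$. Write $x=(t,y)$ with
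$y\in(-\tau,\tau)^{n-1}$; for $n=1$, the variable $y$ is absent. From now on, differences act on
the variable $t$. Let $h_N:=N^{-3}$ and
$$
V(y):=\liminf_{N\to\infty}\frac1{h_N}\int_0^\tau\big|\Delta^2_{h_N}\psi(t,y)\big|^p\,dt .
$$
By Lemma \ref{series}(ii) with $M=2$ and Fatou's lemma, $V$ is integrable. So we can fix $y$
such that $V(y)<\infty$ and $k(t):=[\psi(t,y)-\phi(t)]/(2\pi)$ is a measurable integer-valued
function on $(0,2\tau)$. Put $\sigma:=(-1)^k$. Note that
\begin{equation}\label{parity}
\Delta_h^2k(t)\ \text{is even if and only if}\ \sigma(t+2h)=\sigma(t).
\end{equation}

\textbf{Step 2.} We show that $\sigma$ is constant near $0$. Let $J\subset(0,\tau)$ be a compact
interval. For large $N$, we have $|\Delta^2_{h_N}\phi|\le\pi$ on $J$. By \eqref{parity}, it
follows that $|\Delta^2_{h_N}\psi(t,y)|\ge\pi$ for those $t\in J$ with
$\sigma(t+2h_N)\ne\sigma(t)$. Therefore
$$
\liminf_{N\to\infty}\frac1{2h_N}\int_J|\sigma(t+2h_N)-\sigma(t)|\,dt\le V(y).
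$$
Since $J$ is arbitrary, the distributional derivative of $\sigma$ on $(0,\tau)$ is a measure of
mass at most $V(y)$. As $\sigma$ takes only the values $\pm1$, it coincides almost everywhere
with a step function having finitely many jumps. Thus $\sigma$ is almost everywhere constant on
$(0,\tau_0)$ for some $\tau_0\in(0,\tau)$.

\textbf{Step 3.} Let $N$ be large, $h:=h_N$, and $N\le j<2N$. Then $I_j$ is shorter than $h/2$,
and its distance from the other intervals is at least $1/(8N^2)>2h$. Consequently, for
$t\in(1/j-h/2,\,1/j)$,
$$
\phi(t+2h)=\phi(t+h)=\phi(t)+2\pi,\qquad\text{so that}\qquad\Delta_h^2\phi(t)=-2\pi .
$$
These points lie in $(0,\tau_0)$ when $N$ is large. By Step 2 and \eqref{parity}, $\Delta_h^2k(t)$
is even for almost every such $t$. Hence $\Delta_h^2\psi(t,y)\in-2\pi+4\pi\zz$, and so
$|\Delta_h^2\psi(t,y)|\ge2\pi$. This holds almost everywhere on $N$ disjoint intervals of length
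$h/2$. We conclude that
$$
\frac1{h_N}\int_0^\tau\big|\Delta^2_{h_N}\psi(t,y)\big|^p\,dt\ge\frac N2
$$
for all large $N$, which contradicts $V(y)<\infty$.
\end{proof}

\subsection{Proof of the Characterization}\label{s43}

\begin{proof}[Proof of Theorem \ref{main}]
We distinguish four cases according to the value of $sp$.

\emph{Case 1:} $sp<1$ or $sp>n$. The lifting property holds by Theorem \ref{s=0} if $s=0$, and
by Proposition \ref{known}(i) if $s>0$.

\emph{Case 2:} $sp=n$. If $q<\infty$, it holds by Proposition \ref{known}(ii). Let $q=\infty$.
It fails for $n=1$ by Theorem \ref{sp=1}, and for $n=2$ by Proposition \ref{known}(v). For
$n\ge3$, it holds by Theorem \ref{sp=n} if $s\le1$, and by Proposition \ref{known}(iii) if $s>1$.

\emph{Case 3:} $1\le sp<n$ and either $sp<2$ or $(sp,q)=(2,\infty)$. Then $n\ge2$. The property
fails by Theorem \ref{sp=1} if $(sp,q)=(1,\infty)$, and by Proposition \ref{known}(iv) and (v)
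otherwise.

\emph{Case 4:} $2\le sp<n$ and $(sp,q)\ne(2,\infty)$. If $s<1$, the property fails by
Proposition \ref{known}(vi). If $s>1$, it holds by Proposition \ref{known}(iii) and
Theorem \ref{sp=2}. If $s=1$, it holds exactly when $q=p$, by Corollary \ref{cor1}.

These cases cover all the parameters, and the positive ones are precisely (a)--(d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC07} F. Bethuel and D. Chiron, Some questions related to the lifting problem in
Sobolev spaces, in: Perspectives in Nonlinear Partial Differential Equations, Contemp. Math.
446, Amer. Math. Soc., Providence, RI, 2007, 125--152.

\bibitem{BZ88} F. Bethuel and X. Zheng, Density of smooth functions between two manifolds in
Sobolev spaces, J. Funct. Anal. 80 (1988), 60--75.

\bibitem{BB03} J. Bourgain and H. Brezis, On the equation $\operatorname{div}Y=f$ and
application to control of phases, J. Amer. Math. Soc. 16 (2003), 393--426.

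\bibitem{BBM00} J. Bourgain, H. Brezis and P. Mironescu, Lifting in Sobolev spaces, J. Anal.
Math. 80 (2000), 37--86.

\bibitem{BM21} H. Brezis and P. Mironescu, Sobolev Maps to the Circle, Birkh\"auser, New York,
2021.

\bibitem{CM10} M. Costabel and A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral
operators for de Rham complexes on Lipschitz domains, Math. Z. 265 (2010), 297--320.

\bibitem{DI03} J. D\'avila and R. Ignat, Lifting of BV functions with values in $S^1$, C. R.
Math. Acad. Sci. Paris 337 (2003), 159--164.

\bibitem{LSYY} Z. Li, W. Sickel, D. Yang and W. Yuan, Pointwise multipliers for Besov spaces
$B^{0,b}_{p,\infty}(\rn)$ with only logarithmic smoothness, arXiv preprint, October 2022.

\bibitem{Mi10} P. Mironescu, Decomposition of $\sph$-valued maps in Sobolev spaces, C. R. Math.
Acad. Sci. Paris 348 (2010), 743--746.

\bibitem{MRS20} P. Mironescu, E. Russ and Y. Sire, Lifting in Besov spaces, Nonlinear Anal. 193
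(2020), 111489.

\bibitem{MVS21} P. Mironescu and J. Van Schaftingen, Lifting in compact covering spaces for
fractional Sobolev mappings, Anal. PDE 14 (2021), 1851--1871.

\bibitem{Ng08} H.-M. Nguyen, Inequalities related to liftings and applications, C. R. Math.
Acad. Sci. Paris 346 (2008), 957--962.

\bibitem{St70} E. M. Stein, Singular Integrals and Differentiability Properties of Functions,
Princeton University Press, Princeton, NJ, 1970.

\bibitem{Tr92} H. Triebel, Theory of Function Spaces II, Birkh\"auser, Basel, 1992.

\end{thebibliography}

\end{document}
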